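\documentclass[11pt]{article}

\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\ip}[1]{\langle #1\rangle}

\title{Chasing Convex Bodies Nearly Optimally over Polynomial Horizons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In convex body chasing, closed convex sets $K_1,\dots,K_T\subseteq\R^d$ arrive one at a time, and an online algorithm must visit each in turn while keeping its Euclidean path short. Argue, Gupta, Guruganesh and Tang, and independently Sellke, obtained the competitive ratio $O(\min(d,\sqrt{d\log T}))$. The first term was recently shown to be optimal for long sequences. We show that the second is not. For $T\ge d$ we obtain the ratio $O(\sqrt{d\log\log d}\,(\log_d T)^{3/2})$, and we prove a lower bound of $\Omega(\min(d,\sqrt{d\log_d T}))$. For $d\le T\le\mathrm{poly}(d)$, this reduces the gap between the upper and lower bounds from $\sqrt{\log d}$ to $\sqrt{\log\log d}$.
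\end{abstract}

\section{Introduction}

An instance of \emph{convex body chasing} is a sequence of nonempty closed convex \emph{requests} $K_1,\dots,K_T\subseteq\R^d$. An online algorithm starts at $x_0=0$ and picks $x_t\in K_t$ knowing only the first $t$ requests. It pays
\[ ALG:=\sum_{t=1}^T|x_t-x_{t-1}|, \]
where $|\cdot|$ is the Euclidean norm. Its \emph{competitive ratio} is the worst case of $ALG/OPT$, where $OPT$ is the least cost attainable when the whole sequence is known in advance.

The problem is due to Friedman and Linial~\cite{FL}, whose hypercube instance gives a lower bound of $\Omega(\sqrt{\min(d,T)})$. Bubeck, Lee, Li and Sellke~\cite{BLLS} gave the first finite ratio in every dimension. For nested requests, Bubeck, Klartag, Lee, Li and Sellke~\cite{BKLLS} obtained $O(\sqrt{d\log d})$, and showed that following the Steiner point gives $O(\min(d,\sqrt{d\log T}))$. Argue, Gupta, Guruganesh and Tang~\cite{AGGT} and Sellke~\cite{Sel} extended the latter bound to arbitrary requests. To our knowledge it has not been improved since.

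Recently Christianson~\cite{Chr}, building on Bubeck, Coester and Rabani~\cite{BCR}, proved a lower bound of $\Omega(d)$ in every norm. This leaves open the dependence on $T$, since a Euclidean instance with ratio $\Omega(d)$ needs exponentially many requests. For nested requests and $T\le d$, Mart\'inez-Rubio and Guzm\'an~\cite{MG} showed that the optimal movement in the unit ball is $\sqrt T$ up to logarithmic factors. We improve the upper bound for general requests.

\begin{theorem}\label{thm:main}
For every $d\ge3$ there is a deterministic online algorithm for chasing convex bodies in Euclidean $\R^d$ whose competitive ratio on sequences of any length $T\ge2$ is
\[ O\Big(\min\Big(\sqrt T,\ \ \sqrt{d\log\log d}\;(1+\log_dT)^{3/2},\ \ \sqrt{d\log T},\ \ d\Big)\Big). \]
In particular, the ratio is $O(\sqrt{d\log\log d})$ when $T\le\mathrm{poly}(d)$.
\end{theorem}

The first two terms are new, and the last two are taken from~\cite{AGGT,Sel}. The first term is optimal for $T=O(d)$. For $T\ge d$, the second is asymptotically smaller than $\sqrt{d\log T}$ as long as $\log_dT=o(\sqrt{\log d/\log\log d})$. A polynomial dependence on $\log_dT$ cannot be avoided.

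\begin{theorem}\label{thm:lower}
For $T\ge d\ge2$, every online algorithm, even a randomized one, has competitive ratio $\Omega(\min(d,\sqrt{d\log_dT}))$ on sequences of length $T$.
\end{theorem}

The two theorems do not match exactly. Also, our algorithm comes from minimax and compactness arguments, and we claim no bound on its running time.

Section~\ref{sec:alg} reduces Theorem~\ref{thm:main} to a vector balancing problem: reweight the drifts of a bounded process $p_t$ so that all their suffix sums are short. Section~\ref{sec:balance} solves this problem. Informally, the Steiner point corresponds to transporting a point whose density relative to a Gaussian is $1+\ip{p_t,\theta}/\sigma$. This costs $\sigma\sqrt d$, and keeping the density positive at all times requires $\sigma\approx\sqrt{\log T}$. We take a much smaller $\sigma$ and clip the density, separately at each of $O(1+\log_dT)$ time scales. The errors caused by clipping are rare, so a linear filter can absorb them even though it loses polylogarithmic factors. Section~\ref{sec:lower} proves Theorem~\ref{thm:lower}.

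Several tools are borrowed. Passing to a stochastic adversary by minimax is standard in online learning~\cite{AABR}. Our filter is a relative of the self-balancing walk~\cite{ALS}, and maintaining an exact law for the state is in the spirit of the Gaussian fixed point walk~\cite{LSS}. We also use Wick ordering (see~\cite{Jan}) and a discrete form of the forward--backward martingale decomposition of Lyons and Zheng~\cite{LZ}.

\subsection{Notation}

Let $B$ be the unit ball of $\R^d$. For a matrix, $|\cdot|$ is the operator norm. For a random scalar or vector, $\|X\|_q:=(\E|X|^q)^{1/q}$. We write $x^-:=\max(-x,0)$. The letter $C$ denotes absolute constants, which we make no attempt to optimize.

Let $q\ge2$. For martingale differences $X_i$ in a Euclidean space, Burkholder's inequalities~\cite{Bur} state that
\begin{equation}\label{eq:burk}
q^{-1}\big\|(\textstyle\sum_i|X_i|^2)^{1/2}\big\|_q\le\big\|\sum_iX_i\big\|_q\le q\,\big\|(\sum_i|X_i|^2)^{1/2}\big\|_q .
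\end{equation}
By Doob's inequality, the upper bound holds for the largest partial sum with $2q$ in place of $q$. If $X_i\ge0$ is adapted to a filtration $(\mathcal G_i)$ and $X_i':=\E[X_i\mid\mathcal G_{i-1}]$, then
\begin{align}
\big\|\textstyle\sum_iX_i'\big\|_q&\le q\,\big\|\textstyle\sum_iX_i\big\|_q,\label{eq:gar}\\
\big\|\textstyle\sum_iX_i\big\|_q&\le Cq\,\big(\big\|\textstyle\sum_iX_i'\big\|_q+\|\max_iX_i\|_q\big).\label{eq:ros}
\end{align}
Both are classical. For~\eqref{eq:gar} see~\cite{Gar}. For~\eqref{eq:ros}, the partial sums $S_i$ satisfy $S_i^q-S_{i-1}^q\le qX_iS_i^{q-1}\le qX_i(eS_{i-1}^{q-1}+(qX_i)^{q-1})$; sum over $i$, take expectations and apply H\"older's inequality.

\section{The Algorithm}\label{sec:alg}

Let $\e_1,\dots,\e_n$ be independent fair signs, and let $\E_t$ denote expectation given the first $t$ of them. A \emph{walk} is a process $p_0,\dots,p_n\in B$, with $p_0$ deterministic, such that
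\[ p_t-p_{t-1}=\xi_t-g_t,\qquad \xi_t=\e_tv_t. \]
Here $v_t$ and $g_t$ are determined by the first $t-1$ signs, and for each $t$ at least one of them is identically zero. The following statement is the core of the paper, and is proved in Section~\ref{sec:balance}. The weights in it may depend on all $n$ signs.

\begin{proposition}\label{prop:balance}
Let $d$ exceed a sufficiently large absolute constant. For every walk with $n\le\exp(2\log^2d)$ steps there are real weights $\lambda_t$ with $\E_{t-1}\lambda_t=1$, $\sum_t\E\lambda_t^-\le1$, and
\[ \E\max_s\Big|\sum_{t>s}\lambda_tg_t\Big|\le C\sqrt{d\log\log d}\;(1+\log_dn)^{3/2}. \]
\end{proposition}

Let $R(T)\ge1$ be a sufficiently large constant times the minimum in Theorem~\ref{thm:main}, and put $R(1):=R(2)$. This function is nondecreasing.

\begin{lemma}\label{lem:finite}
For every finite family of request sequences with length at most $T$ and $OPT\le1$, some deterministic online strategy pays at most $R(T)$ on each of them.
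\end{lemma}

\begin{proof}
The last two terms of the minimum follow from the $O(\min(d,\sqrt{d\log T}))$-competitive algorithm of~\cite[Theorem~1.1]{AGGT}. We prove the first two.

Pad the sequences to length $T$ with requests $\R^d$, and arrange their prefixes in a tree. The online strategies with $x_t\in K_t\cap B$ form a nonempty compact convex set. Let $V$ be the least worst-case cost among them. Apply the minimax theorem twice, first to the choice of sequence and then to $|x|=\max_{u\in B}\ip{u,x}$. We obtain a distribution on the leaves, and vectors $u_t\in B$ determined by the first $t$ requests, such that
\begin{equation}\label{eq:dual}
V=\min_x\E\sum_t\ip{u_t,x_t-x_{t-1}}=\E\sum_t\ell_t,\qquad \ell_t:=\min_{x\in K_t\cap B}\ip{u_t-\bar u_t,x}.
\end{equation}
Here $u_{T+1}:=0$, and $\bar u_t$ is the mean of $u_{t+1}$ given the first $t$ requests. The second equality is summation by parts, and holds for any distribution.

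We simplify the distribution from the leaves upward. At a node, the transition probabilities that preserve $\bar u_t$ form a polytope cut out of the nonnegative orthant by $d+1$ equations. Move to a vertex that maximizes the expected sum of the later $\ell$'s. This does not decrease~\eqref{eq:dual}, and leaves at most $d+1$ children with positive probability. Next, round all transition probabilities to multiples of $2^{-L}$, where $L:=\lceil\log_2(4T^2(d+1))\rceil$. The distribution moves by at most $T(d+1)2^{-L}$ in total variation. Since $|\sum_t\ip{u_t,x_t-x_{t-1}}|\le2T$, we still have $\E\sum_t\ell_t\ge V-1$ after recomputing $\bar u_t$ and $\ell_t$.

Each request can now be generated from $L$ fair signs. Follow the conditional mean of $u_t$ while these signs are revealed, and then move from $u_t$ to $\bar u_t$ in one more step. This is a walk with $n=T(L+1)$ steps, whose nonzero drifts $g$ are the vectors $u_t-\bar u_t$. From here on, index time by the steps of the walk, and put $\ell_t=0$ at the steps that reveal signs. Let $y_t\in B$ be an optimal offline path that serves each request at its drift step.

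Note that $\ell_t$ is determined by the first $t-1$ signs, and $0\le\ip{g_t,y_t}-\ell_t\le4$. So for any weights with $\E_{t-1}\lambda_t=1$ and $\sum_t\E\lambda_t^-\le1$,
\begin{align*}
V-1\le\E\sum_t\lambda_t\ell_t&\le4+\E\sum_t\lambda_t\ip{g_t,y_t}\\
&=4+\E\sum_s\Big\langle y_{s+1}-y_s,\sum_{t>s}\lambda_tg_t\Big\rangle\le4+\E\max_s\Big|\sum_{t>s}\lambda_tg_t\Big|.
\end{align*}
For the first term of the minimum, take $\lambda_t=1$. We have
\begin{equation}\label{eq:plain}
\sum_{t>s}g_t=p_s-p_n+\sum_{t>s}\xi_t,
\end{equation}
and each request contributes at most $1$ to $\sum_t\E|\xi_t|^2$. Doob's inequality gives $V=O(\sqrt T)$.

For the second term, we may assume that $d$ is large and $\log T\le\log^2d$, since otherwise it follows from the last two terms. Then Proposition~\ref{prop:balance} applies, and $1+\log_dn=O(1+\log_dT)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
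Fix $h\ge R(1)$, and consider all sequences $(K_1,\dots,K_t)$ with $OPT\le1$ and $R(t)\le h$. This family is closed under taking prefixes. A strategy assigns to each member a point of $K_t\cap hB$, and the strategies form a compact space by Tychonoff's theorem. Paying at most $h$ on a given sequence is a closed condition. By Lemma~\ref{lem:finite}, any finitely many of these conditions can be met together. Hence a single strategy $\mathcal A_h$ meets them all.

The algorithm stays at the origin while the offline cost is zero. Afterwards, at time $t$, it rounds the current offline cost up to a power of two $r$, rounds $R(t)$ up to a power of two $h$, and plays
\[ x_t:=r\cdot\mathcal A_h(K_1/r,\dots,K_t/r). \]
A phase with fixed $(r,h)$ costs at most $2rh$, even if we charge for starting and ending it at the origin. The product $rh$ at least doubles between phases, so the total cost is at most $16R(T)\cdot OPT$.
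\end{proof}

\section{Balancing the Drifts of a Walk}\label{sec:balance}

We now prove Proposition~\ref{prop:balance}. Let $N:=\lceil d^{1/4}\rceil$, and append idle steps until $n=N^k$ with $k\ge1$. Set
\[ q:=\lceil\log^3d\rceil,\qquad\delta:=q^{-42},\qquad\tau:=200\sqrt{k\log q},\qquad\sigma:=4k\tau. \]
The bound we want is $C\sigma\sqrt d$. Since $d$ is large, we have $k\le\sigma\le q$, $9/N\le\delta$, $N^3\le dq^{-12}$ and $n\le2^q$. In particular, the maximum of $O(n)$ random variables has $L^q$ norm at most $C$ times the largest of their $L^q$ norms, and likewise for $L^{2q}$. We use this without further comment.

Given a \emph{period} $m$ dividing $n$, write $P_i:=p_{im}$ and $a_i:=P_i-P_{i-1}$. An \emph{$m$-noise} is a sequence $\nu_1,\dots,\nu_{n/m}\in\R^d$ of functions of all the signs with $\E_{(i-1)m}\nu_i=0$. Its suffix sums are $\nu_{>s}:=\sum_{i:\,im>s}\nu_i$. A \emph{test} is a sequence of matrices $z_0,\dots,z_{n/m}$ with $d$ columns, where $z_i$ is determined by the first $im$ signs. Put
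\[ Z(z):=\max_i|z_i|^2,\qquad D(z):=\sum_{i\ge1}\big(|z_{i-1}a_i|^2+|z_i-z_{i-1}|^2\big). \]
A noise has \emph{size at most $\kappa$} if $\|\sum_iz_{i-1}\nu_i\|_q\le\kappa\|D(z)+Z(z)\|_q^{1/2}$ for every test with one row.

The first lemma balances the drifts up to $k$ noises.

\begin{lemma}[Transport]\label{lem:transport}
There are weights $\lambda^0_t\ge0$ with $\E_{t-1}\lambda_t^0=1$, and for each $j=1,\dots,k$ an $N^{j-1}$-noise $\nu^j$ of size at most $q^4$, such that
\[ \E\max_s\Big|\sum_{t>s}\lambda^0_tg_t-\sum_j\nu^j_{>s}\Big|\le C\sigma\sqrt d. \]
Moreover, each $\nu=\nu^j$ satisfies, for every test $z$,
\begin{equation}\label{eq:rare}
\Big\|\sum_iz_{i-1}\nu_i\Big\|_q\le q^5\big(\delta\|D(z)\|_q+N^3\|Z(z)\|_q\big)^{1/2}.
\end{equation}
\end{lemma}

The second lemma uses small signed weights to trade a noise for a smaller one.

\begin{lemma}[Filter]\label{lem:filter}
Let $\nu$ be an $m$-noise of size at most $\kappa$, and let $0<\eta\le1/64$. There are weights $\beta_t$ with $\E_{t-1}\beta_t=0$ and $\|\max_t|\beta_t|\|_q\le C\kappa\sqrt\eta$, and a $1$-noise $\nu'$ of size at most $C_1q^3\sqrt\eta\,\kappa$, such that the residual
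\[ H:=\max_s\Big|\nu_{>s}+\sum_{t>s}\beta_tg_t-\nu'_{>s}\Big| \]
satisfies $\|H\|_q\le C\kappa\sqrt{d/\eta}$. Here $C_1$ is an absolute constant. If $\nu$ satisfies~\eqref{eq:rare}, then also $\|H\|_q\le Cq^5(\delta d/\eta+N^3)^{1/2}+C\kappa\sqrt\eta$.
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:balance}]
Apply Lemma~\ref{lem:filter} to each $\nu^j$ with $\eta=q^{-30}$. Each application gives weights whose maximum has $L^q$ norm at most $Cq^{-11}$, a residual of norm at most $C\sqrt d/q$, and a $1$-noise of size at most $Cq^{-8}$.

Since $\lambda^0_t$ may be tiny, we also add the constant weight $\alpha:=q^{-4}$. By~\eqref{eq:plain}, this contributes a residual of at most $2\alpha$ and the $1$-noise $\alpha\xi_t$. One of $v_t,g_t$ vanishes, so for every matrix $z$,
\begin{equation}\label{eq:xi}
|z\xi_t|\le|z(p_t-p_{t-1})|.
\end{equation}
By~\eqref{eq:burk}, the noise $\alpha\xi_t$ therefore has size at most $q\alpha$.

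The sum of these $k+1$ noises has size at most $2q^{-3}$. Apply Lemma~\ref{lem:filter} to it with $\eta=(2C_1q^3)^{-2}$, then to the resulting noise, and so on. The size halves each time. The norms of the weights thus sum to at most $Cq^{-6}$, and those of the residuals to at most $C\sqrt d$. Tests with a single nonzero term show that a $1$-noise of size $\kappa$ has $\|\nu_t\|_q\le3\kappa\sqrt d$. So we can stop after finitely many rounds, with a noise satisfying $\sum_t\E|\nu_t|\le1$.

Let $\beta_t$ be the sum of all the filter weights, and put
\[ \lambda_t:=\frac{\lambda^0_t+\alpha+\beta_t}{1+\alpha}. \]
Then $\E_{t-1}\lambda_t=1$. The intermediate noises cancel when we add the estimates, so $\E\max_s|\sum_{t>s}\lambda_tg_t|\le C\sigma\sqrt d$. Finally, $\|\beta_t\|_q\le Cq^{-6}\le\alpha/2$ and $\lambda_t^-\le(|\beta_t|/\alpha)^q$. Hence $\sum_t\E\lambda_t^-\le n2^{-q}\le1$.
\end{proof}

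Sections~\ref{sec:dens}--\ref{sec:rare} prove Lemma~\ref{lem:transport}, and Section~\ref{sec:filter} proves Lemma~\ref{lem:filter}.

\subsection{The Clipped Densities}\label{sec:dens}

We work in $\R^d\times\R^{n+1}$ with its standard Gaussian measure $\gamma$. Let $\Pi$ be the projection to $\R^d$, and let $e_0,\dots,e_n$ be the standard basis of the second factor. With $G\sim\mathcal N(0,17k)$, define
\[ c:=\Pr[|G|\le\tau],\qquad\psi(x):=c^{-1}\max(-\tau,\min(x,\tau)),\qquad\phi(x):=\E\,\psi(x+G). \]
Then $\phi(0)=0$, $\phi'(0)=1$ and $c^{-k}\le2$.

Let $b_1,\dots,b_k\in\R^d\times\R^{n+1}$ be vectors of norm at most $4$, which we call \emph{registers}. Let $W\in\R^k$ be a centered Gaussian vector with covariance $17kI-(\ip{b_i,b_j})_{ij}$, which is positive definite. The \emph{density of the registers} is
\begin{equation}\label{eq:F}
F(\theta):=1+\frac1\sigma\sum_{j=1}^k\E\Big[\psi(Y_j)\prod_{i>j}\psi'(Y_i)\Big],\qquad Y_i:=\ip{b_i,\theta}+W_i .
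\end{equation}
It is smooth, and takes values in $[\frac12,\frac32]$ because each summand is at most $2\tau$ in absolute value.

For a bounded function $F$, consider the transform
\[ SF(\omega):=\int F(\theta+\omega)\,d\gamma(\theta)=e^{-|\omega|^2/2}\int e^{\ip{\omega,\theta}}F(\theta)\,d\gamma(\theta). \]
When $\theta\sim\gamma$, the $Y_i$ are independent copies of $G$. Hence the density~\eqref{eq:F} has transform
\begin{equation}\label{eq:SF}
SF(\omega)=1+\frac1\sigma\sum_{j=1}^k\phi(x_j)\prod_{i>j}\phi'(x_i),\qquad x_i:=\ip{b_i,\omega}.
\end{equation}
The value and gradient at $\omega=0$ show that $F\gamma$ is a probability measure with mean $\sum_jb_j/\sigma$.

We change the density $F$ into a density $F'$ in three ways. All registers involved are assumed to have norm at most $4$.
\begin{itemize}
\item A \emph{shift} by $u\ne0$ replaces $b_1$ with $b_1+u$.
\item An \emph{update at level $1$} along a vector $\hat a\ne0$ has $F':=\frac12(F_++F_-)$, where $F_\pm$ is the density with $b_1\pm\hat a$ in place of $b_1$.
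\item An \emph{update at level $j\ge2$} applies when $b_1=\dots=b_{j-2}=0$ and $\hat a:=b_{j-1}\ne0$. It replaces $(b_{j-1},b_j)$ with $(0,b_j+\hat a)$.
\end{itemize}
A point $\theta$ is \emph{bad} for an update at level $j$ if $\max(|\ip{\hat a,\theta}|,|\ip{b_j,\theta}|)>\tau/4$, where $b_j$ is the register before the update. Badness does not involve the registers above level $j$. These change slowly, and could otherwise keep a point bad for a long time.

\begin{lemma}\label{lem:dens}
\begin{enumerate}
\item[(a)] For a shift, there is a map $\theta\mapsto\theta+\lambda(\theta)u/\sigma$ taking $F\gamma$ to $F'\gamma$, with $\lambda\ge0$ and $\int\lambda F\,d\gamma=1$.
\item[(b)] For an update, $F\gamma$ and $F'\gamma$ have the same mass and the same barycenter on every line parallel to $\hat a$.
\item[(c)] For an update, $|F(\theta)-F'(\theta)|\le\delta$ unless $\theta$ is bad.
\end{enumerate}
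\end{lemma}

\begin{proof}
(a) Let $J(\theta)$ be the average over $r\in[0,1]$ of $\sigma^{-1}\E\prod_{i\ge1}\psi'(Y_i)$, computed with $b_1+ru$ in place of $b_1$. It is bounded, smooth and nonnegative. By~\eqref{eq:SF}, $SF'-SF=\ip{u,\omega}SJ$. Identify $\gamma$ with its Lebesgue density. Uniqueness of Laplace transforms gives $(F'-F)\gamma=-\partial_u(J\gamma)$. So on each line parallel to $u$ the two measures have equal mass, and $F'\gamma$ stochastically dominates $F\gamma$ in the direction $u$. Monotone rearrangement on each line gives a map with $\lambda\ge0$. Comparing the means of the two measures gives $\int\lambda F\,d\gamma=1$.

(b) Put $x:=\ip{\hat a,\omega}$. By~\eqref{eq:SF}, $SF'-SF$ equals $\sigma^{-1}\prod_{i>j}\phi'(x_i)$ times
\[ \tfrac12\phi(x_1+x)+\tfrac12\phi(x_1-x)-\phi(x_1)\qquad\text{or}\qquad\phi(x_j+x)-\phi(x_j)-\phi'(x_j)\phi(x), \]
for $j=1$ and $j\ge2$ respectively. Both expressions vanish, along with their gradients, where $x=0$. Hence $e^{\ip{\omega,\theta}}$ and $\theta e^{\ip{\omega,\theta}}$ integrate to zero against $(F'-F)\gamma$ for all $\omega\perp\hat a$. Uniqueness of Laplace transforms on $\hat a^\perp$ and continuity give the claim.

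(c) The summands of~\eqref{eq:F} with index above $j$ do not change. A summand whose register is zero vanishes, since its $W_i$ is independent of the others and $\psi$ is odd. The remaining summands share the factor $Q:=\prod_{i>j}\psi'(Y_i)\in[0,2]$. If $\theta$ is not bad, every $Y_i$ with $i\le j$ that occurs in them has $|\E Y_i|\le\tau/2$ and variance at most $17k$. For these $i$, replace $\psi(Y_i)$ by $Y_i$ and $\psi'(Y_i)$ by $1$. By the Gaussian tail bound and Cauchy--Schwarz, the total error in $F-F'$ is at most $C(\tau/\sigma)e^{-\tau^2/(272k)}\le\delta$.

After this replacement, a summand with register $b$ and variable $Y$ becomes $\Lambda(b):=\E[YQ]$. The conditional mean of $Y$ given $(W_i)_{i>j}$ is a linear function of $b$, because $\E Y=\ip{b,\theta}$ and $\mathrm{Cov}(Y,W_i)=-\ip{b,b_i}$. So $\Lambda$ is one linear functional, the same for all these summands. The difference of the linearized sums is $\frac12\Lambda(b_1+\hat a)+\frac12\Lambda(b_1-\hat a)-\Lambda(b_1)$ or $\Lambda(b_j+\hat a)-\Lambda(b_j)-\Lambda(\hat a)$, and both are zero.
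\end{proof}

\subsection{Moving a Random Point}\label{sec:move}

We generate the signs together with a moving point $\theta$. Throughout, the law of $\theta$ given the signs drawn so far is $F\gamma$, where $F$ is the current density.

\paragraph{Resampling.} Suppose $F\gamma$ and $F'\gamma$ have the same mass and barycenter on every translate of a subspace $V$ of dimension at most two, and let $0\le F_0\le\min(F,F')$. All these objects are determined by the signs drawn so far. To \emph{resample}, keep $\theta$ with probability $F_0(\theta)/F(\theta)$. Otherwise \emph{jump} to a fresh point $\theta'$ drawn from $(F'-F_0)\gamma$ conditioned on $\theta+V$. The resulting point has law $F'\gamma$.

Let $\bar\theta$ be the common barycenter of $(F-F_0)\gamma$ and $(F'-F_0)\gamma$ on $\theta+V$. On a jump, put $\zeta^+:=\theta'-\bar\theta$ and $\zeta^-:=\theta-\bar\theta$. Otherwise put $\zeta^\pm:=0$. The displacement is $\zeta^+-\zeta^-$, and both vectors lie in $V$. They have the following properties.
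\begin{enumerate}
\item[(R1)] Given everything before the resampling, $\zeta^+$ has mean zero. Also $\|\zeta^+\|_{2q}\le C\sqrt q$. Indeed, by Jensen's inequality this norm is at most twice that of the $V$-component of the resulting point, and $F'\le\frac32$.
\item[(R2)] Condition on a jump, on all $n$ signs, and on everything after the resampling. Then the old point has law $(F-F_0)\gamma$ conditioned on $\theta'+V$. Indeed, given a jump, the signs so far and the translate of $V$, the old and new points are independent, and the process below uses only the new point. In particular, $\E_n\zeta^-=0$.
\end{enumerate}

To \emph{perform} an update at level $j$ from $F$ to $F'$, we resample twice. The \emph{refresh} goes from $F$ to $F$, with $V=\mathrm{span}(\hat a,b_j)$ and $F_0=(1-N^{-3})F$. The \emph{correction} then goes from $F$ to $F'$, with $V=\R\hat a$ and $F_0=\min(F,F')$. This is allowed by Lemma~\ref{lem:dens}(b).

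\paragraph{The process.} Lift the walk to $\hat p_t:=(p_t,e_t)$. Start with all registers zero and $\theta\sim\gamma$. Step $t$ is as follows.
\begin{enumerate}
\item Perform the update at level $1$ along $\hat v_t:=(v_t,e_t)$.
\item Draw $\e_t=\pm1$ with probability $F_\pm(\theta)/(F_+(\theta)+F_-(\theta))$, and add $\e_t\hat v_t$ to $b_1$.
\item Shift by $u=\hat p_t-\hat p_{t-1}-\e_t\hat v_t$, moving $\theta$ by the map of Lemma~\ref{lem:dens}(a). Let $\tilde\lambda_t$ be the value of $\lambda(\theta)$ used.
\item For $j=2,\dots,k$ in order, if $N^{j-1}$ divides $t$, perform the update at level $j$.
\end{enumerate}
Before item~2, the point has law $\frac12(F_++F_-)\gamma$ given the earlier signs. So $\e_t$ is fair given the earlier signs, and by Bayes' rule the point has law $F_{\e_t}\gamma$ afterwards. Thus the signs have the right joint law, and the invariant is maintained. In item~3, $\Pi u=-g_t$, and $u\ne0$ because of its $e_{t-1}$ coordinate.

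The registers carry like the digits of a counter in base $N$. With $m=N^{j-1}$, the $i$th update at level $j$ takes place in step $im$. Just before it,
\begin{equation}\label{eq:reg}
b_j=\hat p_{(i-1)m}-\hat p_{i'm},\qquad i':=N\lfloor(i-1)/N\rfloor,\qquad
\hat a=\begin{cases}\hat v_i&j=1,\\ \hat p_{im}-\hat p_{(i-1)m}&j\ge2.\end{cases}
\end{equation}
In particular, all registers have norm at most $\sqrt6+\sqrt2<4$ at all times.

Define $\lambda_t^0:=\E_n\tilde\lambda_t$. Let $\nu_i^j$ be the sum of $\sigma\,\E_n\Pi\zeta^+$ over the two resamplings of the $i$th update at level $j$. Lemma~\ref{lem:dens}(a) gives $\lambda_t^0\ge0$ and $\E_{t-1}\lambda^0_t=1$. By (R1), $\nu^j$ is an $N^{j-1}$-noise.

Let $\theta_s$ be the point after step $s$. Sum all later displacements and apply $\sigma\E_n\Pi$. The vectors $\zeta^-$ disappear by (R2), leaving
\[ \sum_{t>s}\lambda_t^0g_t-\sum_j\nu^j_{>s}=\sigma\,\E_n\Pi(\theta_s-\theta_n). \]
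Each $\theta_s$ has density at most $\frac32$ with respect to $\gamma$, so $\|\Pi\theta_s\|_q\le C\sqrt{d+q}\le C\sqrt d$. This proves the first display of Lemma~\ref{lem:transport}.

\subsection{Corrections Are Rare}\label{sec:rare}

To finish the proof of Lemma~\ref{lem:transport}, we bound the noises. Fix a level $j$ and a test $z$ of period $m=N^{j-1}$, and write $D=D(z)$ and $Z=Z(z)$. With $i'$ as in~\eqref{eq:reg}, put
\[ w_i:=|z_{i-1}a_i|^2,\qquad w_i':=|z_{i-1}(P_{i-1}-P_{i'})|^2. \]
Both are at most $4Z$, and both are determined by the signs drawn before the $i$th update. For $j=1$, the latter holds because one of $v_i,g_i$ vanishes. Clearly $\sum_iw_i\le D$. The telescoping identity
\[ z_{i-1}(P_{i-1}-P_{i'})=\sum_{i'<r<i}\big(z_{r-1}a_r+(z_r-z_{r-1})(P_r-P_{i'})\big) \]
and Cauchy--Schwarz give $\sum_iw_i'\le8N^2D$.

Every $\zeta\in\mathrm{span}(\hat a,b_j)$ can be written as $x\hat a+yb_j$ with $|x|,|y|\le|\zeta|$. This follows from~\eqref{eq:reg} by reading off the coordinates $e_{im}$ and $e_{i'm}$, taking $y=0$ if $b_j=0$. Let $I_i$ and $J_i$ indicate a jump in the $i$th refresh and the $i$th correction, respectively. By (R1), the vectors $z_{i-1}\Pi\zeta^+$ are martingale differences. Jensen's inequality, \eqref{eq:burk} and H\"older's inequality now give
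\begin{equation}\label{eq:qv}
\Big\|\sum_iz_{i-1}\nu_i^j\Big\|_q\le C\sigma q^{3/2}\,\Big\|\sum_i(w_i+w_i')I_i+\sum_iw_iJ_i\Big\|_q^{1/2}.
\end{equation}
A refresh jumps with probability $N^{-3}$ regardless of the past. So by~\eqref{eq:ros} and $9/N\le\delta$,
\begin{equation}\label{eq:refresh}
\Big\|\sum_i(w_i+w_i')I_i\Big\|_q\le Cq\big(\delta\|D\|_q+\|Z\|_q\big).
\end{equation}
Since $\sum_iw_iJ_i\le D$, this already shows that $\nu^j$ has size at most $C\sigma q^2\le q^4$.

For~\eqref{eq:rare}, let $U_i$ indicate that the point is bad for the $i$th update just before its refresh. We count the bad times by looking only at those where the refresh jumps, and reading them backward in time.

Let $\mathcal H_i$ be generated by all the signs, by $I_i$, and by everything after the $i$th refresh. Let $\mathcal H_0$ be generated by everything. These $\sigma$-fields grow as $i$ decreases, and $w_iU_iI_i$ is $\mathcal H_{i-1}$-measurable. By (R2), given $\mathcal H_i$ and on the event $I_i=1$, the component of the old point in $\mathrm{span}(\hat a,b_j)$ has density at most $3$ with respect to the standard Gaussian. Badness depends only on this component, so its conditional probability is at most $12e^{-\tau^2/512}\le\delta$. Thus
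\[ \E[w_iU_iI_i\mid\mathcal H_i]\le\delta w_iI_i. \]
Now apply \eqref{eq:gar} forward in time, \eqref{eq:ros} backward in time, and \eqref{eq:ros} forward in time:
\begin{align*}
\Big\|\sum_iw_iU_i\Big\|_q\le qN^3\Big\|\sum_iw_iU_iI_i\Big\|_q&\le Cq^2N^3\Big(\delta\Big\|\sum_iw_iI_i\Big\|_q+\|Z\|_q\Big)\\
&\le Cq^3\big(\delta\|D\|_q+N^3\|Z\|_q\big).
\end{align*}

The point can be bad just before the $i$th correction only if $U_i=1$ or $I_i=1$. By Lemma~\ref{lem:dens}(c) and $F\ge\frac12$, that correction jumps with conditional probability at most $2\delta+U_i+I_i$. Combining~\eqref{eq:ros}, \eqref{eq:refresh} and the last display,
\[ \Big\|\sum_iw_iJ_i\Big\|_q\le Cq^4\big(\delta\|D\|_q+N^3\|Z\|_q\big). \]
Substituting in~\eqref{eq:qv} gives~\eqref{eq:rare}, since $C\sigma q^{7/2}\le q^5$. This proves Lemma~\ref{lem:transport}.\qed

\subsection{The Linear Filter}\label{sec:filter}

\begin{proof}[Proof of Lemma~\ref{lem:filter}]
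Let $c_i:=\eta/(1-\eta\ip{P_{i-1},P_i})\in(0,2\eta]$. Starting from $A_{n/m}:=0$, define backward in time
\[ f_i:=-c_i\ip{P_{i-1},A_i},\qquad A_{i-1}:=A_i+\nu_i-f_ia_i. \]
For $t$ in the $i$th block, that is $(i-1)m<t\le im$, put $\beta_t:=f_i$ and $\nu_t':=f_i\xi_t$. Backward induction gives $\E_{im}A_i=0$ and $\E_{im}f_i=0$. So $\E_{t-1}\beta_t=0$, and $\nu'$ is a $1$-noise. Since $g_t=\xi_t-(p_t-p_{t-1})$, for $(i-1)m\le s<im$ we have
\[ \nu_{>s}+\sum_{t>s}\beta_tg_t-\nu'_{>s}=A_{i-1}+f_i(p_s-P_{i-1}). \]
Hence $H\le\max_i|A_i|+2\max_i|f_i|$.

\emph{The adjoint recursion.} Given scalars $\mu_i$, consider row vectors satisfying
\begin{equation}\label{eq:adj}
y_i=y_{i-1}+h_iP_{i-1}^\top,\qquad h_i:=c_i(u_i-\mu_i),\qquad u_i:=y_{i-1}a_i.
\end{equation}
Direct substitution gives
\begin{equation}\label{eq:pair}
y_{i-1}A_{i-1}-y_iA_i=y_{i-1}\nu_i-f_i\mu_i.
\end{equation}
The energy $\Phi_i:=|y_i|^2-\eta(y_iP_i)^2$ lies between $|y_i|^2/2$ and $|y_i|^2$. We have $y_iP_i=y_{i-1}P_{i-1}+u_i+h_i\ip{P_{i-1},P_i}$. Expanding the squares and using the definition of $c_i$,
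\begin{align}
\Phi_i-\Phi_{i-1}&=-2\eta\mu_i\,y_{i-1}P_{i-1}+h_i^2|P_{i-1}|^2-\eta\big(u_i+h_i\ip{P_{i-1},P_i}\big)^2\notag\\
&\le-2\eta\mu_i\,y_{i-1}P_{i-1}-\tfrac\eta4u_i^2+16\eta^2\mu_i^2.\label{eq:energy}
\end{align}
The inequality uses $(u+x)^2\ge u^2/2-x^2$, $h_i^2\le8\eta^2(u_i^2+\mu_i^2)$ and $\eta\le1/64$.

\emph{The weights and the residual.} Take $\mu\equiv0$. Start~\eqref{eq:adj} at index $i$ from a vector $y_i$ with $|y_i|\le1$ that is determined by the first $im$ signs, and set the earlier terms to zero. This is a test. By~\eqref{eq:energy}, $Z(y)\le2$ and $D(y)\le C/\eta$. By~\eqref{eq:pair}, $y_iA_i=\sum_ry_{r-1}\nu_r$, so $\|y_iA_i\|_q\le C\kappa/\sqrt\eta$.

The choice $y_i=P_{i-1}^\top$ gives $\|f_i\|_q\le C\kappa\sqrt\eta$. The $d$ coordinate vectors give $\|A_i\|_q\le C\kappa\sqrt{d/\eta}$, by the triangle inequality in $L^{q/2}$. We can also stack these $d$ tests into one matrix test $z$. Then $D(z)\le Cd/\eta$. Since the recursion is linear and $Z(y)\le2$ for every starting unit vector, we still have $Z(z)\le2$. So~\eqref{eq:rare}, when it holds, gives $\|A_i\|_q\le Cq^5(\delta d/\eta+N^3)^{1/2}$. This proves the bound on $\beta$ and both bounds on $H$.

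\emph{The size of $\nu'$.} Let $z$ be a one-row test of period $1$, and let $\mu_i$ be the sum of $z_{t-1}\xi_t$ over the $i$th block. Run~\eqref{eq:adj} from $y_0=0$. Then $y$ is a test of period $m$, and~\eqref{eq:pair} gives
\[ \sum_tz_{t-1}\nu'_t=\sum_if_i\mu_i=\sum_iy_{i-1}\nu_i. \]
The $\mu_i$ are martingale differences. By both halves of~\eqref{eq:burk} and by~\eqref{eq:xi},
\[ M:=\Big\|\sum_i\mu_i^2\Big\|_q^{1/2}\le2q\Big\|\sum_tz_{t-1}\xi_t\Big\|_{2q}\le4q^2\|D(z)\|_q^{1/2}. \]
The terms $\mu_i\,y_{i-1}P_{i-1}$ are also martingale differences. Summing~\eqref{eq:energy} and applying the maximal form of~\eqref{eq:burk} gives
\[ \Big\|Z(y)+\eta\sum_iu_i^2\Big\|_q\le C\eta^2M^2+Cq\eta M\|Z(y)\|_q^{1/2}. \]
The left side is finite and at least $\|Z(y)\|_q$, so it is at most $Cq^2\eta^2M^2$. Since $D(y)=\sum_i(u_i^2+h_i^2)$, we get $\|D(y)+Z(y)\|_q\le Cq^2\eta M^2$. Testing $\nu$ with $y$ now yields
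\[ \Big\|\sum_tz_{t-1}\nu_t'\Big\|_q\le Cq^3\sqrt\eta\,\kappa\,\|D(z)\|_q^{1/2}.\qedhere \]
\end{proof}

\section{A Lower Bound}\label{sec:lower}

We use a three-stage recursion of the kind in~\cite{BCR,Chr}, in which the offline path profits from the imbalance of many random choices. In~\cite{Chr}, each level adds two dimensions and raises the ratio by a constant. Here each level adds $m$ dimensions and raises the ratio by $\Omega(\sqrt m)$. The notation of this section is independent of Section~\ref{sec:balance}.

A \emph{$\rho$-gadget} with $n$ steps consists of the following objects on a finite filtered probability space:
\begin{itemize}
\item adapted vectors $p_1,\dots,p_n$ of norm at most $1$ with $\E p_1=0$, and their drifts $g_t:=p_t-\E_tp_{t+1}$, where $p_{n+1}:=0$;
\item deterministic numbers $b_t\ge0$ with $\sum_tb_t=1$;
\item a random path $0,y_1,\dots,y_n,0$, not necessarily adapted, such that $\ip{g_t,y_t}=b_t$ and the length of the path has $L^2$ norm at most $\rho$.
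\end{itemize}
On the requests $K_t:=\{x:\ip{g_t,x}=b_t\}$, every online algorithm pays in expectation at least $\E\sum_t\ip{p_t,x_t-x_{t-1}}=\E\sum_t\ip{g_t,x_t}=1$. Since $\E\,OPT\le\rho$, its competitive ratio is at least $1/\rho$.

The hypercube instance of~\cite{FL} is a $(2/\sqrt m)$-gadget in $\R^m$ with $m$ steps. Take $p_t=\e_te_t$, $b_t=1/m$ and $y_t=(\e_1,\dots,\e_m)/m$.

\begin{lemma}\label{lem:gadget}
Suppose there is a $\rho$-gadget with $n$ steps, where $\rho\le2/\sqrt m$. Then, using $m$ more dimensions, there is a $\rho'$-gadget with at most $768n/\rho^2$ steps, where $1/\rho'=1/\rho+\sqrt m/768$.
\end{lemma}

\begin{proof}
Let $L:=\lceil14/(\rho\sqrt m)\rceil\le16/(\rho\sqrt m)$, $N:=mL^2$ and $a:=(24L)^{-1/2}$. Run $3N\le768/\rho^2$ independent copies of the gadget in sequence. In the first and last $N$ copies, the new coordinates of $p_t$ are zero. Assign $L^2$ of the middle copies to each new coordinate $i$. Such a copy reveals a fresh fair sign $\e$ at its first step, and uses the vectors
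\[ \Big(p_t,\ -a\e\sum_{s\ge t}b_s\,e_i\Big). \]
These have norm at most $\sqrt{1+a^2}$. Every copy starts with conditional mean zero, so the drifts are $(g_t,-a\e b_te_i)$ in the middle copies and $(g_t,0)$ in the others.

Let $S_i$ be the sum of the signs assigned to coordinate $i$, and put $z_i:=-\mathrm{sign}(S_i)/a$. During the first $N$ copies, the offline path follows their paths and moves the new coordinates from $0$ to $z$, in proportion to the distance covered. During the last $N$ copies it moves them back in the same way. Each of these two parts has a length with $L^2$ norm at most
\[ \sqrt{N^2\rho^2+m/a^2}\le N\rho\Big(1+\frac{12}{mL^3\rho^2}\Big)\le N\rho\Big(1+\frac1{16L}\Big). \]

In a middle copy the path visits $(fy_t,z)$, where $f:=1+a\e z_i\ge0$. Its inner product with the drift is $fb_t-a\e b_tz_i=b_t$, as required. The factors $f$ sum to $N-\sum_i|S_i|\in[0,N]$, and $\E|S_i|\ge L/2$ by Khintchine's inequality. So their sum has $L^2$ norm at most $N\sqrt{1-1/(2L)}$. They are independent of the paths of the copies, so the length of the middle part has $L^2$ norm at most $N\rho(1-\frac1{4L})$.

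Finally, divide the vectors $p$ by $\sqrt{1+a^2}$, divide the numbers $b$ by $3N$, and multiply the path by $\sqrt{1+a^2}/(3N)$. The length now has $L^2$ norm at most
\[ \rho\Big(1+\frac1{48L}\Big)\Big(1-\frac1{24L}\Big)\le\rho\Big(1-\frac1{48L}\Big)\le\rho'.\qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $k:=\min(d,\,1+\lfloor(\log_dT-1)/10\rfloor)$ and $m:=\lfloor d/k\rfloor$. Start from the hypercube gadget and apply Lemma~\ref{lem:gadget} $k-1$ times. Throughout, $1/\rho\le k\sqrt m/2$, so each application multiplies the number of steps by at most $192k^2m\le d^{10}$. The result has dimension $km\le d$ and at most $d^{1+10(k-1)}\le T$ steps. It forces a ratio of at least $k\sqrt m/768=\Omega(\sqrt{kd})$.
\end{proof}

{\small
\begin{thebibliography}{BKLLS20}

\bibitem[AABR09]{AABR} J.~Abernethy, A.~Agarwal, P.~Bartlett, and A.~Rakhlin. A stochastic view of optimal regret through minimax duality. In \emph{COLT}, 2009.

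\bibitem[AGGT19]{AGGT} C.J.~Argue, A.~Gupta, G.~Guruganesh, and Z.~Tang. Chasing convex bodies with linear competitive ratio. arXiv:1905.11877, 2019.

\bibitem[ALS21]{ALS} R.~Alweiss, Y.~P.~Liu, and M.~Sawhney. Discrepancy minimization via a self-balancing walk. In \emph{STOC}, 2021.

\bibitem[BCR23]{BCR} S.~Bubeck, C.~Coester, and Y.~Rabani. The randomized $k$-server conjecture is false! In \emph{STOC}, 2023.

\bibitem[BKLLS20]{BKLLS} S.~Bubeck, B.~Klartag, Y.~T.~Lee, Y.~Li, and M.~Sellke. Chasing nested convex bodies nearly optimally. In \emph{SODA}, 2020. arXiv:1811.00999.

\bibitem[BLLS19]{BLLS} S.~Bubeck, Y.~T.~Lee, Y.~Li, and M.~Sellke. Competitively chasing convex bodies. In \emph{STOC}, 2019. arXiv:1811.00887.

\bibitem[Bur88]{Bur} D.~L.~Burkholder. Sharp inequalities for martingales and stochastic integrals. \emph{Ast\'erisque}, 157--158, 1988.

\bibitem[Chr26]{Chr} N.~Christianson. A linear lower bound for convex body chasing in every norm. arXiv:2610.32670, 2026.

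\bibitem[FL93]{FL} J.~Friedman and N.~Linial. On convex body chasing. \emph{Discrete \& Computational Geometry}, 9, 1993.

\bibitem[Gar73]{Gar} A.~M.~Garsia. \emph{Martingale Inequalities: Seminar Notes on Recent Progress}. Benjamin, 1973.

\bibitem[Jan97]{Jan} S.~Janson. \emph{Gaussian Hilbert Spaces}. Cambridge University Press, 1997.

\bibitem[LSS22]{LSS} Y.~P.~Liu, A.~Sah, and M.~Sawhney. A Gaussian fixed point random walk. In \emph{ITCS}, 2022. arXiv:2104.07009.

\bibitem[LZ88]{LZ} T.~J.~Lyons and W.~Zheng. A crossing estimate for the canonical process on a Dirichlet space and a tightness result. \emph{Ast\'erisque}, 157--158, 1988.

\bibitem[MG26]{MG} D.~Mart\'inez-Rubio and C.~Guzm\'an. Stable movement for nondual Lipschitz convex optimization: efficiency and nearly optimal oracle rates. arXiv:2609.20701, 2026.

\bibitem[Sel20]{Sel} M.~Sellke. Chasing convex bodies optimally. In \emph{SODA}, 2020. arXiv:1905.11968.

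\end{thebibliography}}

\end{document}
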